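\documentclass[10pt,oneside]{amsart}
\usepackage[hscale=0.78,vscale=0.82]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\QCoh}{\mathrm{QCoh}}
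\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator*{\colim}{colim}

\title{Ultrasolid adeles on Noetherian schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For schemes of finite type over $\Z$, Brav and Konovalov proved that solid quasi-coherent sheaves admit Beilinson-Parshin resolutions and satisfy adelic descent. We glue ultrasolid modules over an arbitrary Noetherian scheme and determine exactly when these two theorems hold. Each holds if and only if, for some integer $n$, the residue fields at all points of codimension at least $n$ have cardinality at most $\aleph_n$. This includes every Noetherian scheme of finite dimension, even though the adelic rings need not be idempotent. For ordinary quasi-coherent complexes we prove adelic descent on all Noetherian schemes.
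\end{abstract}
\maketitle

\section*{Introduction}

A Dedekind domain $A$ with fraction field $K$ can be recovered from $K$ and its completions at maximal ideals by the exact sequence
\[
0\to A\to K\times\prod_\m \widehat A_\m\to K\otimes_A\prod_\m\widehat A_\m\to 0 .
\]
Following Parshin's work on surfaces, Beilinson \cite{Bei} extended this sequence to every Noetherian scheme $X$. He constructed a cosimplicial ring $\Ad_X^\bullet$ out of iterated completed localizations, and a resolution of the same kind for each quasi-coherent sheaf. Groechenig \cite{Gro} proved that perfect and almost perfect complexes descend along $\Ad_X^\bullet$.

Brav and Konovalov \cite{BK} explained these constructions using the solid modules of Clausen and Scholze \cite{CS}. For $X$ of finite type over $\Z$, they filter the category of solid sheaves by tubular neighborhoods of the skeleta of $X$. Their main theorem identifies the vertices of the resulting fracture cube with the adeles. They go on to prove adelic descent for all solid sheaves, and Konovalov \cite{Kon} has used this to study localizing invariants.

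In \cite[0.1.4]{BK} they point to two obstacles to treating Noetherian schemes. First, the appropriate modules are the ultrasolid ones, which are generated by products of copies of the ring, and these have to be glued. Second, their proof of descent shows that the adelic rings are idempotent, and this step uses countability. It does not cover complex algebraic varieties, for example.

We remove both obstacles and find the exact range of validity of the two theorems. Our starting point is to regard an ultrasolid sheaf as a functor on complexes of locally finite projective dimension. The resulting categories $\QCoh(X_\bullet)$ satisfy Zariski descent (Proposition \ref{zariski}), and they are the solid categories when $X$ is of finite type over $\Z$. In this description, localization to a stratum is precomposition with an ordinary completion functor.

Write $\lambda_x$ for localization at a point $x$ followed by completion at $x$, and $X_k$ for the set of points whose closure has dimension $k$. If $\dim X=d$ is finite, the formulas of \cite{BK} define localizations $L_0,\dots,L_d$ of $\QCoh(X_\bullet)$ to the strata of the skeletal filtration.

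\begin{introthm}[Theorems \ref{cube} and \ref{cube-descent}]\label{thmA}
Let $X$ be a Noetherian scheme of finite dimension $d$. The functors $L_k$ preserve all limits and colimits, and $M\simeq\lim_{k_0<\dots<k_m}L_{k_0}\cdots L_{k_m}M$ for every ultrasolid sheaf $M$. We have
\[
L_{k_0}\cdots L_{k_m}\cO_X\simeq
\prod_{x_m\in X_{k_m}}\lambda_{x_m}\Bigl(\cdots
\prod_{x_1\in X_{k_1}\cap\bar x_2}\lambda_{x_1}\Bigl(
\prod_{x_0\in X_{k_0}\cap\bar x_1}\lambda_{x_0}\cO_X\Bigr)\cdots\Bigr),
\]
and extension of scalars is a symmetric monoidal equivalence
\[
\QCoh(X_\bullet)\simeq\lim_{k_0<\dots<k_m}\Mod_{L_{k_0}\cdots L_{k_m}\cO_X}\bigl(\QCoh(X_\bullet)\bigr).
\]
The same equivalence holds for the algebras $L_{k_0}\cO_X\otimes\dots\otimes L_{k_m}\cO_X$.
\end{introthm}

The proof of descent has to differ from the one in \cite{BK}, because $L_1\cO_X$ is not idempotent for the affine plane over an uncountable field (Proposition \ref{not-idempotent}). We check descent over the residue fields instead.

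In infinite dimension there is no finite cube, but Beilinson's cosimplicial construction still makes sense. It gives a cosimplicial algebra $\cA^\bullet$ in $\QCoh(X_\bullet)$ with global sections $\Ad_X^\bullet$, and an adelic complex $\cA^\bullet(M)$ for every ultrasolid sheaf $M$. In finite dimension this complex is assembled from the vertices of the cube. Our main result is the following.

\begin{introthm}[Theorem \ref{main}]\label{thmB}
For a Noetherian scheme $X$ the following are equivalent.
\begin{enumerate}
\item The map $M\to\Tot\cA^\bullet(M)$ is an isomorphism for every $M\in\QCoh(X_\bullet)$.
\item The functor $\QCoh(X_\bullet)\to\Tot\Mod_{\cA^\bullet}(\QCoh(X_\bullet))$ is an equivalence.
\item For every affine open $\Spec A\subseteq X$, every flat $A$-module has finite projective dimension.
\item There is an integer $n\ge0$ such that $|k(x)|\le\aleph_n$ whenever $\dim\cO_{X,x}\ge n$.
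\end{enumerate}
\end{introthm}

Condition (4) is automatic in finite dimension. For Nagata's infinite dimensional Noetherian ring over a field $k$, it holds exactly when $|k|<\aleph_\omega$. Ordinary quasi-coherent complexes do not see this obstruction, and for them we extend Groechenig's theorem to the whole unbounded derived category.

\begin{introthm}[Theorem \ref{classical}]\label{thmC}
For every Noetherian scheme $X$ there is a symmetric monoidal equivalence $\QCoh(X)\simeq\Tot\Mod_{\Ad_X^\bullet}$.
\end{introthm}

Several ingredients come from earlier work. For the ordinary derived category of a finite dimensional Noetherian ring, the localizations of section \ref{ss-completions} and their \v Cech complex are due to Nakamura and Yoshino \cite{NY}. Cubical adelic descent statements in finite dimension were proved by Balchin and Greenlees \cite{BG} for rigidly compactly generated categories, and by Kim \cite{Kim1} for localizing invariants. Ultrasolid modules are studied over fields in \cite{MA}, and a version with countable products over adic rings appears in \cite{Kim2}.

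Condition (3) was known for rings of finite dimension \cite{RG} and for rings of cardinality less than $\aleph_\omega$ \cite{GJ}. Lower bounds for projective dimension in terms of cardinality go back to Osofsky \cite{Oso}. We know of no earlier reference for the equivalence of (3) and (4). To prove that (4) is necessary, we show by a partition argument that a product of extension classes is nonzero. That idea is taken from Zelich's work on descendability \cite{Zel1,Zel2}; see also Aoki \cite{Aok}. We combine it with top local cohomology, which lets it run in an arbitrary Noetherian ring.

\medskip
\noindent\textbf{Plan of the paper.}
Section \ref{s1} treats completed localizations, flat modules and ultrasolid sheaves. Section \ref{s2} computes the fracture cube of the skeletal filtration. Section \ref{s3} proves descent in finite dimension and Theorem \ref{thmC}, and shows that idempotency can fail. Section \ref{s4} proves Theorem \ref{thmB}, using extension classes that are constructed in Appendix \ref{app}.

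\subsection*{Notation and conventions}
Categories are $\infty$-categories and functors are derived. We write $\Hom$ for mapping spectra, $\uHom$ for internal Homs, and $H^i=\pi_{-i}$. A flat module is always in degree $0$. Throughout, $X$ is a Noetherian scheme and $A$ is a commutative Noetherian ring. The closure of a point $x$ is $\bar x$. The local ring $\cO_x$ and the residue field $k(x)$ are regarded as commutative algebras in $\QCoh(X)$ by pushforward.

As usual in condensed mathematics, we fix a strong limit cardinal $\kappa$ of uncountable cofinality. We take it larger than the coordinate rings of the affine opens of $X$. A complex is \emph{small} if its cohomology modules on affine opens have cardinality less than $\kappa$. All results hold for every such $\kappa$.

\section{Completed localizations and ultrasolid algebra}\label{s1}

We first study completed localizations in any category on which $\QCoh(X)$ acts. We then construct the ultrasolid category and the adelic complex of an ultrasolid sheaf.

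\subsection{Supports and completions}\label{ss-completions}
For $N\in\QCoh(X)$ put $\supp N=\{x: k(x)\otimes N\ne0\}$. We use two standard facts.
\begin{itemize}
\item[(S1)] The object $\cO_X$ lies in the localizing subcategory generated by the $k(x)$. For affine $X$ this is \cite[Theorem 2.8]{Nee}. In general, Mayer-Vietoris builds $\cO_X$ by finite limits from the objects $j_*\cO_U$, where $j\colon U\to X$ is an affine open.
\item[(S2)] For a specialization closed subset $T$, the local cohomology $\Gamma_T\to\cO_X$ is coidempotent with support $T$. Its cofiber $E_T$ is an idempotent algebra with support $X\setminus T$. Every closed subset is the support of a perfect complex, and $\QCoh(X)=\mathrm{Ind}(\Perf(X))$; see \cite[Theorem 6.8]{Rou}.
\end{itemize}

A \emph{category over $X$} is a stable presentably symmetric monoidal category $\cC$ with a colimit preserving symmetric monoidal functor $\QCoh(X)\to\cC$. Let $Y\subseteq X$ be any subset. An object $M\in\cC$ is \emph{$Y$-acyclic} if $k(y)\otimes M=0$ for all $y\in Y$. This defines $Y$-equivalences, $Y$-local objects and $Y$-localization in the sense of Bousfield. Since $k(x)\otimes N$ is a sum of shifts of $k(x)$, (S1) gives
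\begin{equation}\label{support}
N\otimes M=0\iff M\text{ is }(\supp N)\text{-acyclic}\qquad(N\in\QCoh(X),\ M\in\cC).
\end{equation}
In particular an $X$-acyclic object is zero. Define endofunctors of $\cC$ by
\[
\lambda_xM=\uHom(\Gamma_{\bar x},\cO_x\otimes M),\qquad \lambda_YM=\prod_{y\in Y}\lambda_yM .
\]

\begin{lemma}\label{bousfield}
\begin{enumerate}
\item Let $T$ be specialization closed and let $E\in\QCoh(X)$ be an idempotent algebra. Then $M\to\uHom(\Gamma_T,E\otimes M)$ is the $(T\cap\supp E)$-localization. In particular $\lambda_x$ is the $\{x\}$-localization.
\item The projection $\lambda_YM\to\lambda_{Y\cap\bar x}M$ is an $\{x\}$-equivalence.
\item If no point of $Y$ specializes to another point of $Y$, then $\lambda_Y$ is the $Y$-localization.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The fiber of $M\to E\otimes M$ is killed by $E$. The fiber of $E\otimes M\to\uHom(\Gamma_T,E\otimes M)$ is an $E_T$-module, so it is killed by $\Gamma_T$. Thus the composite is a $(T\cap\supp E)$-equivalence. If $M'$ is $(T\cap\supp E)$-acyclic, then by \eqref{support}
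\[
\Hom(M',\uHom(\Gamma_T,E\otimes M))\simeq\Hom_E(E\otimes\Gamma_T\otimes M',E\otimes M)=0 .
\]

(2) Let $K$ be perfect with support $\bar x$. For $y\notin\bar x$ we have $K\otimes\lambda_yM\simeq\lambda_y(K\otimes M)=0$. Tensoring with $K$ preserves products, so $K$ kills $\lambda_{Y\setminus\bar x}M$. Now apply \eqref{support}.

(3) The object $\lambda_YM$ is $Y$-local, and $M\to\lambda_YM$ is a $Y$-equivalence by (1) and (2).
\end{proof}

\subsection{The adelic monad}
The functor $\lambda=\lambda_X$ is the monad of the adjunction
\begin{equation}\label{adjunction}
\cC\rightleftarrows\prod_{x\in X}\lambda_x\cC .
\end{equation}
It therefore gives an augmented cosimplicial object $M\to\lambda^{\bullet+1}M$. Acyclic objects form a tensor ideal, so the left adjoint in \eqref{adjunction} is symmetric monoidal and the adjunction lifts to commutative algebras. Hence
\[
\cA^\bullet_\cC=\lambda^{\bullet+1}\one
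\]
is a cosimplicial commutative algebra in $\cC$.

Let $\epsilon\colon I\to\id$ be the fiber of $\id\to\lambda$. The partial totalization $\Tot_{n-1}$ is the limit of a punctured $n$-cube \cite[Lemma 1.2.4.17]{HA}. Taking the total fiber one direction at a time gives the usual description of the Adams tower:
\begin{equation}\label{adams}
\fib\bigl(M\to\Tot_{n-1}\lambda^{\bullet+1}M\bigr)\simeq I^nM,\quad\text{with transition maps } I^n(\epsilon_M).
\end{equation}

\begin{lemma}\label{monad}
\begin{enumerate}
\item For every $x$, the augmented cosimplicial object $k(x)\otimes\one\to k(x)\otimes\cA_\cC^\bullet$ is split in $\CAlg(\cC)$.
\item Let $G$ be a $\QCoh(X)$-linear functor between categories over $X$ that preserves limits. Then $G$ commutes with every $\lambda_Y$ and its unit, and with the resolution $\lambda^{\bullet+1}$.
\item For $P,F\in\cC$, the map $I^n\uHom(P,F)\to\uHom(P,F)$ factors through $\uHom(P,I^nF)\to\uHom(P,F)$.
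\end{enumerate}
\end{lemma}

\begin{proof}
(1) The resolution associated with an adjunction becomes split after applying the left adjoint. The functor $k(x)\otimes-\simeq k(x)\otimes\lambda_x(-)$ on $\CAlg(\cC)$ factors through that left adjoint.

(2) Write $\Gamma_{\bar x}=\colim K_i$ with $K_i$ perfect. Then $\lambda_xM=\lim K_i^\vee\otimes\cO_x\otimes M$. So $G$ preserves $\{x\}$-local objects. It also preserves $\{x\}$-equivalences and products, and thus it defines a map between the adjunctions \eqref{adjunction}.

(3) The object $\uHom(P,\lambda_xF)$ is $\{x\}$-local. This gives a map $\lambda\uHom(P,F)\to\uHom(P,\lambda F)$ under $\uHom(P,F)$, and hence a map $I\uHom(P,F)\to\uHom(P,IF)$ over $\uHom(P,F)$. Iterate, using the naturality of $\epsilon$.
\end{proof}

Part (2) applies to $j_*\colon\QCoh(U)\to\QCoh(X)$ for an open embedding $j$. Since $N\to j_*j^*N$ is a $U$-equivalence, we get
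\begin{equation}\label{push}
\lambda^{\bullet+1}j_*\simeq j_*\lambda^{\bullet+1},\qquad \lambda_YN\simeq j_*\lambda_Yj^*N\quad\text{for }Y\subseteq U,\ N\in\QCoh(X).
\end{equation}
On $\Mod_A$ the functors $\lambda_Y$ are right t-exact, because localizations, derived completions and products are.

\begin{remark}\label{beilinson}
For $\cC=\QCoh(X)$, the cosimplicial ring $\Gamma(X,\cA_\cC^\bullet)$ is Beilinson's $\Ad_X^\bullet$. Indeed, put $\Ad^n(G)=\Gamma(X,G\otimes\lambda^{n+1}\cO_X)$ for $n\ge-1$. This functor preserves filtered colimits. If $G$ is a coherent sheaf and $N$ is bounded above, then $G\otimes\lambda N\simeq\lambda(G\otimes N)$. To see this, reduce to the affine case by \eqref{push} and resolve $G$ by finite free modules. The Artin-Rees lemma now gives
\[
\Ad^n(G)\simeq\prod_{x\in X}\lim_r\Ad^{n-1}(G_x/\m_x^rG_x).
\]
By induction the towers have surjective transition maps and all terms lie in degree $0$. This is the recursion that defines the adeles; see \cite{Bei} or \cite[\S1.1]{Gro}. The unit of $\lambda$ inserts a point into a flag, and the multiplication projects onto flags with a repeated point. These are the adelic cofaces and codegeneracies.
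\end{remark}

\subsection{Flat modules}

\begin{lemma}\label{flat}
If $F$ is a flat $A$-module, then so are $\lambda_YF$ and $I^nF[n]$.
\end{lemma}

\begin{proof}
The object $\lambda_\p F$ is the classical completion of $F_\p$, which is flat \cite[\S2]{NY}. Products of flat modules over a Noetherian ring are flat. The map $F\to\lambda F$ is injective after tensoring with $k(\p)$, as one sees by projecting to $\lambda_\p F$. By flatness it is then injective after tensoring with $A/\p\subseteq k(\p)$. By prime filtrations it is injective after tensoring with any finitely generated module. So its cokernel $IF[1]$ is flat, and we conclude by induction on $n$.
\end{proof}

Let $s(A)$ be the supremum of the projective dimensions of flat $A$-modules. Taking direct sums shows that $s(A)$ is finite if and only if each flat module has finite projective dimension. The first assertion below is the bound of Raynaud-Gruson and Jensen \cite{RG}.

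\begin{proposition}\label{splf}
We have $s(A)\le\dim A$. If $|k(\p)|\le\aleph_n$ for all primes $\p$ of height at least $n$, then $s(A)\le2n+1$.
\end{proposition}

\begin{proof}
We make two observations.

(i) We have $s(A)\le\max s(A/\p)$, the maximum being over minimal primes. Indeed, every module has a finite filtration whose quotients $E$ are modules over the rings $A/\p$. For flat $Q$ we have $\Ext^i_A(Q,E)=\Ext^i_{A/\p}(Q/\p Q,E)$.

(ii) Suppose that $A$ is a domain, $s\ge0$, and $s(A/\q)\le s$ for all primes $\q\ne0$. Then $s(A)\le s+1$. Indeed, by (i), a flat $A/f$-module with $f\ne0$ has projective dimension at most $s+1$ over $A$. Let $K$ be the fraction field and let $Q$ be flat. Well-order the nonzero elements $f_\alpha$ of $A$, and put $Q_\alpha=Q[f_\beta^{-1}:\beta<\alpha]$. The modules $f_\alpha^{-i}Q_\alpha$ form a continuous well-ordered chain from $Q$ to $Q\otimes K$. Its successive quotients are the flat $A/f_\alpha$-modules $Q_\alpha/f_\alpha Q_\alpha$. A bound on projective dimension passes to transfinite extensions \cite{Aus}, so $\pd((Q\otimes K)/Q)\le s+1$. The case $Q=A$ gives $\pd K\le s+1$. Since $Q\otimes K$ is a sum of copies of $K$, we get $\pd Q\le s+1$.

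The first assertion follows by induction on dimension, starting from fields. For the second we use the theorem of Gruson and Jensen \cite{GJ} that $s(B)\le n+1$ for every ring $B$ of cardinality at most $\aleph_n$. It gives $s(A/\p)\le n+1$ when $\p$ has height at least $n$. By (ii) and induction on $i$, we have $s(A/\p)\le n+1+i$ when $\p$ has height at least $n-i$. Take $i=n$ and apply (i).
\end{proof}

\subsection{Ultrasolid sheaves}
Let $\cP(A)\subseteq\Mod_A$ be the thick subcategory generated by the free modules of rank less than $\kappa$. Its objects are the small complexes that are isomorphic to bounded complexes of projective modules. Let $\cP(X)\subseteq\QCoh(X)$ consist of the complexes whose restriction to every affine open $\Spec A$ lies in $\cP(A)$. This category contains $\Perf(X)$ and is closed under tensor products.

The module $A[1/f]$ has a two-term resolution by free modules of countable rank. \v Cech complexes for covers by principal opens therefore show that membership in $\cP(X)$ is a local condition. They also show that $j_*\cP(U)\subseteq\cP(X)$ for every open embedding $j\colon U\to X$.

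\begin{definition}
The category of \emph{ultrasolid sheaves} on $X$ is
\[
\QCoh(X_\bullet)=\mathrm{Ind}(\cP(X)^{\mathrm{op}})=\Fun^{\mathrm{ex}}(\cP(X),\Sp).
\]
We write $h_P=\Hom(P,-)$ for the compact object corresponding to $P\in\cP(X)$. The tensor product preserves colimits and satisfies $h_P\otimes h_Q=h_{P\otimes Q}$.
\end{definition}

Limits and colimits are computed pointwise on $\cP(X)$. The functor $K\mapsto h_{K^\vee}$ on perfect complexes extends to a symmetric monoidal embedding $\QCoh(X)\to\QCoh(X_\bullet)$. It sends $N$ to $\Gamma(X,N\otimes-)$, and it makes $\QCoh(X_\bullet)$ a category over $X$. Writing $P$ as a colimit of perfect complexes, we see that $h_P$ is the dual $\uHom(P,\cO_X)$ formed in $\QCoh(X_\bullet)$.

For $X=\Spec A$, the objects $h_{A^{\oplus J}}=\prod_JA$ are compact generators. They satisfy $\Hom(\prod_JA,A)=A^{\oplus J}$ and $\prod_JA\otimes\prod_{J'}A=\prod_{J\times J'}A$. So over a field we recover the category of \cite{MA}. For $A$ of finite type over $\Z$ we recover solid $A$-modules, compatibly with base change \cite[Lemma 1.1.2]{BK}. For general $A$ we neither claim nor need an embedding into condensed $A$-modules.

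An ultrasolid sheaf $M=\colim h_{P_i}$ can be evaluated on any $N\in\QCoh(X)$ by left Kan extension: $M(N)=\colim\Hom(P_i,N)$. This is exact in $N$ and preserves colimits in $M$. For $P,F\in\cP(X)$ we have
\begin{equation}\label{formulas}
\uHom(h_P,M)(F)\simeq M(P\otimes F),\qquad (h_P\otimes M)(F)\simeq M(\uHom(P,F)),
\end{equation}
where $\uHom(P,F)$ is formed in $\QCoh(X)$. The first formula is the Yoneda lemma. Both sides of the second preserve colimits in $M$, and they agree on the objects $h_Q$.

\begin{proposition}\label{zariski}
For an open embedding $j\colon U\to X$, let $j^*$ be the colimit preserving symmetric monoidal functor with $j^*h_P=h_{j^*P}$. It has a fully faithful left adjoint $j_!$, and $(j^*M)(N)\simeq M(j_*N)$ for $N\in\QCoh(U)$. The assignment $U\mapsto\QCoh(U_\bullet)$ is a Zariski sheaf.
\end{proposition}

\begin{proof}
The restriction $\cP(X)\to\cP(U)$ has the fully faithful right adjoint $j_*$. Passing to opposite categories and ind-objects gives $j_!$, with $j_!h_Q=h_{j_*Q}$. The formula for $j^*M$ is checked on the $h_P$.

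The space $X$ is Noetherian and the empty set is sent to the zero category. So it suffices to prove the sheaf condition for a cover $X=U\cup V$. Put $W=U\cap V$. The restriction functor
\[
\QCoh(X_\bullet)\to\QCoh(U_\bullet)\times_{\QCoh(W_\bullet)}\QCoh(V_\bullet)
\]
has the left adjoint $(M_U,M_W,M_V)\mapsto j_{U!}M_U\sqcup_{j_{W!}M_W}j_{V!}M_V$. The counit is an isomorphism on $h_P$ by the Mayer-Vietoris square of $P$, and hence on all objects. For the unit, we need $j_{W!}(M_V|_W)\to j_{V!}M_V$ to be an isomorphism over $U$, and the same with $U$ and $V$ exchanged. For $M_V=h_Q$ this is base change for $j_{V*}Q$, and the general case follows by colimits.
\end{proof}

In particular, $j^*$ preserves limits and is essentially surjective. Since solid sheaves also satisfy Zariski descent \cite[Theorem 9.8]{CS}, the category $\QCoh(X_\bullet)$ is the one used in \cite{BK} when $X$ is of finite type over $\Z$.

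\subsection{The adelic complex}
For an ultrasolid sheaf $M$ and $F\in\cP(X)$, define $\underline M(F)\in\QCoh(X)$ by
\[
\Gamma(X,K\otimes\underline M(F))=M(K\otimes F),\qquad K\in\Perf(X).
\]
The functor $M\mapsto\underline M$ takes values in $\Fun(\cP(X),\QCoh(X))$ and preserves limits and colimits. It is $\Perf(X)$-linear by \eqref{formulas}, and hence $\QCoh(X)$-linear. By Lemma \ref{monad}(2),
\begin{equation}\label{internal}
\underline{\lambda_YM}\simeq\lambda_Y\circ\underline M,\qquad \underline{\lambda^{\bullet+1}M}\simeq\lambda^{\bullet+1}\circ\underline M .
\end{equation}
For an ordinary complex $N$ we have $\underline N(F)=N\otimes F$.

\begin{definition}
Let $\cA^\bullet$ be the algebra $\cA_\cC^\bullet$ for $\cC=\QCoh(X_\bullet)$. The \emph{adelic complex} of an ultrasolid sheaf $M$ is the cosimplicial ultrasolid sheaf
\[
\cA^\bullet(M)\colon F\mapsto M(\lambda^{\bullet+1}F).
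\]
\end{definition}

By \eqref{internal} we have $\cA^\bullet(\cO_X)\simeq\cA^\bullet$, and its global sections are $\Ad_X^\bullet$. The functor $\cA^n(-)$ preserves colimits and sends $\prod_J\cO_X$ to $\prod_J\cA^n$. This is also how the adeles are extended to solid modules in \cite[\S2.4]{BK}. By \eqref{push} and Proposition \ref{zariski}, the adelic complex commutes with restriction to open subschemes.

\section{The skeletal filtration}\label{s2}

In this section $X$ has finite dimension $d$. We define the skeletal filtration as in \cite{BK} and compute its fracture cube.

\subsection{The filtration and its strata}
By Proposition \ref{splf}, the category $\cP(X)$ consists of all small complexes of finite Tor-amplitude. For specialization closed $T$, the object $\Gamma_T$ is small, and it has Tor-amplitude in $[0,d]$ by Grothendieck's vanishing theorem. So $\Gamma_T$ and $E_T$ lie in $\cP(X)$. Consequently the completion
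\[
\cO^\sim_T=\uHom(\Gamma_T,\cO_X)=h_{\Gamma_T}\in\QCoh(X_\bullet)
\]
is a compact idempotent algebra, and $\fib(\cO_X\to\cO_T^\sim)=h_{E_T}$.

Put $X_k=\{x:\dim\bar x=k\}$ and $S_k=X_0\cup\dots\cup X_k$, with $S_{-1}=\emptyset$. The \emph{skeletal filtration} of $\QCoh(X_\bullet)$ is given by the subcategories of $\cO^\sim_{S_k}$-modules. The localization to its $k$-th stratum is
\[
L_kM=\uHom\bigl(\fib(\cO_X\to\cO^\sim_{S_{k-1}}),\ \cO^\sim_{S_k}\otimes M\bigr).
\]

In any category over $X$ write $\lambda_k=\lambda_{X_k}$. This is the $X_k$-localization by Lemma \ref{bousfield}(3). For a subset $\sigma=\{k_0<\dots<k_m\}$ of $\{0,\dots,d\}$ put
\[
L_\sigma=L_{k_0}\cdots L_{k_m},\qquad\lambda_\sigma=\lambda_{k_m}\cdots\lambda_{k_0}.
\]
Note the opposite orders. The unit maps make both families into cubes of functors, with the identity at $\sigma=\emptyset$.

\begin{lemma}\label{edges}
Let $M$ be an object of a category over $X$, and let $x\in X_k$. Every edge $\lambda_\sigma M\to\lambda_{\sigma\cup\{k\}}M$ with $k\notin\sigma$ is an $\{x\}$-equivalence. Consequently $\sigma\mapsto\lambda_\sigma M$ is a limit cube.
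\end{lemma}

\begin{proof}
If all elements of $\sigma$ are less than $k$, the edge is the unit of $\lambda_k$. Otherwise both ends lie in the image of $\lambda_l$ for some $l>k$. They are then $\{x\}$-acyclic by Lemma \ref{bousfield}(2), since $X_l\cap\bar x=\emptyset$. It follows that the total fiber of the cube is $X$-acyclic, hence zero.
\end{proof}

\subsection{The fracture cube}
Call an ultrasolid sheaf $M$ \emph{connective} if $(j^*M)(F)$ is connective for every affine open $j\colon U\to X$ and every free $F\in\cP(U)$.

\begin{theorem}\label{cube}
Let $X$ be a Noetherian scheme of finite dimension.
\begin{enumerate}
\item There is a natural isomorphism of cubes $L_\sigma M\simeq M\circ\lambda_\sigma$. The functors $L_\sigma$ preserve all limits, all colimits, completions and connective objects.
\item The map $M\to\lim_{\sigma\ne\emptyset}L_\sigma M$ is an isomorphism for every ultrasolid sheaf $M$.
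\item For a perfect complex $K$, with all operations performed in $\QCoh(X_\bullet)$,
\[
L_\sigma K\simeq\lambda_\sigma K\simeq
\prod_{x_m\in X_{k_m}}\lambda_{x_m}\Bigl(\cdots
\prod_{x_1\in X_{k_1}\cap\bar x_2}\lambda_{x_1}\Bigl(
\prod_{x_0\in X_{k_0}\cap\bar x_1}\lambda_{x_0}K\Bigr)\cdots\Bigr).
\]
The first isomorphism is an isomorphism of cubes.
\end{enumerate}
\end{theorem}

\begin{proof}
First, $\lambda_Y$ preserves $\cP(X)$. Partitioning $Y$ into finitely many pieces and using \eqref{push}, we may assume that $X$ is affine. There $\lambda_Y$ sends a small free module to a flat module by Lemma \ref{flat}. This flat module is small because $\kappa$ is a strong limit.

For $F\in\cP(X)$, the formulas \eqref{formulas} and Lemma \ref{bousfield} give
\[
(L_kM)(F)\simeq(h_{\Gamma_{S_k}}\otimes M)(E_{S_{k-1}}\otimes F)
\simeq M\bigl(\uHom(\Gamma_{S_k},E_{S_{k-1}}\otimes F)\bigr)\simeq M(\lambda_kF),
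\]
compatibly with the units. Iterating, we get $L_\sigma M\simeq M\circ\lambda_\sigma$.

Precomposition with an endofunctor of $\cP(X)$ preserves limits and colimits. The functor $L_k$ also commutes with tensoring by perfect complexes, since $\lambda_k$ does. A completion $\uHom(\Gamma_T,-)$ is a limit of such tensor functors, so it commutes with $L_k$. For an affine open $j$ and a free module $F$ we have $(j^*L_kM)(F)\simeq(j^*M)(\lambda_kF)$. The module $\lambda_kF$ has a finite projective resolution, so this is connective if $M$ is. This proves (1).

Part (2) follows by applying the exact functor $M$ to the limit cube $\lambda_\sigma F$ of Lemma \ref{edges}. For (3), we use \eqref{internal} to compute
\[
(L_\sigma K)(F)\simeq\Gamma(X,K\otimes\lambda_\sigma F)\simeq\Gamma(X,\lambda_\sigma(K\otimes F))\simeq(\lambda_\sigma K)(F).
\]
Lemma \ref{bousfield} gives $\lambda_x\lambda_k\simeq\lambda_x\lambda_{X_k\cap\bar x}$. Applying this repeatedly, from the outside in, turns $\lambda_\sigma K$ into the nested product.
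\end{proof}

\begin{remark}
We have $\lambda=\prod_k\lambda_k$, and $\lambda_k\lambda_l=0$ for $k<l$. Hence $\cA^n(M)\simeq\prod_{k_0\le\dots\le k_n}L_{k_0}\cdots L_{k_n}M$. In this sense the adelic complex is the cosimplicial form of the fracture cube.
\end{remark}

\section{Adelic descent}\label{s3}

All our descent statements follow from one criterion, which does not involve idempotency.

\subsection{Reduction to residue fields}

\begin{proposition}\label{criterion}
Let $\cC$ be a category over a Noetherian scheme $X$, and let $(R_i)$ be a small diagram in $\CAlg(\cC)$. Suppose that for every $x\in X$ the functor
\begin{equation}\label{fiberwise}
\Mod_{k(x)}(\cC)\to\lim_i\Mod_{k(x)\otimes R_i}(\cC)
\end{equation}
is an equivalence. Then $\Phi\colon\cC\to\lim_i\Mod_{R_i}(\cC)$ is an equivalence if and only if $M\to\lim_i(M\otimes R_i)$ is an isomorphism for every $M\in\cC$. The hypothesis always holds for the diagram $\cA_\cC^\bullet$.
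\end{proposition}

\begin{proof}
The map $M\to\lim_i(M\otimes R_i)$ is the unit of the adjunction between $\Phi$ and its right adjoint. So the stated condition says that $\Phi$ is fully faithful. Assume this. Then the essential image of $\Phi$ is a localizing subcategory.

Let $D$ be an object of the target. Then $k(x)\otimes D$ underlies an object of the right side of \eqref{fiberwise}, so it lies in the image of $\Phi$. By (S1), $D$ lies in the localizing subcategory generated by the objects $k(x)\otimes D$. Thus $\Phi$ is essentially surjective.

The last assertion follows from Lemma \ref{monad}(1), because every functor sends a split cosimplicial object to a limit diagram.
\end{proof}

\subsection{Descent in finite dimension}
The localizations $\lambda_k$ and $L_k$ are lax symmetric monoidal. So $\lambda_\sigma\one$ and $L_\sigma\cO_X$ are cubes of commutative algebras.

\begin{theorem}\label{cube-descent}
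Let $X$ be a Noetherian scheme of finite dimension and let $\cC$ be a category over $X$. Let $R$ be a cube in $\CAlg(\cC)$ with $R_\emptyset=\one$, whose underlying cube of objects is either $\sigma\mapsto\lambda_\sigma\one$ or $\sigma\mapsto\bigotimes_{k\in\sigma}\lambda_k\one$. Then
\[
\cC\to\lim_{\sigma\ne\emptyset}\Mod_{R_\sigma}(\cC)
\]
is a symmetric monoidal equivalence. In particular this holds for $\cC=\QCoh(X_\bullet)$ and each of the cubes $L_\sigma\cO_X$ and $\bigotimes_{k\in\sigma}L_k\cO_X$.
\end{theorem}

\begin{proof}
Let $x\in X_k$. By Lemma \ref{edges}, in either case all edges of $k(x)\otimes R$ in direction $k$ are isomorphisms. The corresponding cube of module categories is therefore a limit cube, so \eqref{fiberwise} is an equivalence. For the same reason the total fiber of $M\otimes R$ is $X$-acyclic, hence zero. Now apply Proposition \ref{criterion}. The last assertion follows from Theorem \ref{cube}(3).
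\end{proof}

\subsection{Descent for ordinary complexes}

\begin{theorem}\label{classical}
For every Noetherian scheme $X$ there is a symmetric monoidal equivalence $\QCoh(X)\simeq\Tot\Mod_{\Ad_X^\bullet}$.
\end{theorem}

\begin{proof}
Let $\cC=\QCoh(X)$. By \eqref{push}, the algebra $\cA^n_\cC$ is a finite product of algebras pushed forward from affine opens. Hence the unit of $\Mod_{\cA_\cC^n}(\cC)$ is a compact generator. By Remark \ref{beilinson}, the natural functor $\Mod_{\Ad_X^n}\to\Mod_{\cA^n_\cC}(\cC)$ is then an equivalence.

By Proposition \ref{criterion} and \eqref{adams}, it remains to show that $\lim_n(M\otimes I^nF)=0$ for $F=\cO_X$ and all $M$. This expression is exact in $F$, so it suffices to treat $F=j_*\cO_U$ with $U=\Spec A$ affine. By \eqref{push} and the projection formula, we are reduced to $X=\Spec A$ and $F=A$.

By Lemma \ref{flat} we have $I^nA=Q_n[-n]$ with $Q_n$ flat. The transition map classifies an extension $0\to Q_n\to Q'\to Q_{n+1}\to0$ of flat modules. The maps $H^i(M)\otimes Q_n\to H^i(M)\otimes Q'$ are injective. Therefore $M\otimes I^{n+1}A\to M\otimes I^nA$ is zero on cohomology, and the limit vanishes.
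\end{proof}

\subsection{The adelic rings need not be idempotent}
The next example shows that \cite[Corollary 4.2.2]{BK}, on which the proof of descent in that paper rests, does not extend to uncountable fields.

\begin{proposition}\label{not-idempotent}
Let $A=k[u,v]$, where $k$ is an uncountable field. Then the ultrasolid algebra $L_1A$ is not idempotent.
\end{proposition}

\begin{proof}
Idempotency depends only on the unit map, so we may work with the product algebra $\lambda_1A$. If it were idempotent, any two disjoint factors would have zero tensor product. Take the factors indexed by the lines $u=a$ and by the lines $v=b$. They map to the ultrasolid algebras
\[
M=\prod_{a\in k}\mathrm{Frac}\bigl(A/(u-a)\bigr),\qquad N=\prod_{b\in k}\mathrm{Frac}\bigl(A/(v-b)\bigr).
\]
So it suffices to show that $1\otimes1$ is nonzero in $H^0((M\otimes N)(A))$.

Evaluating on free modules shows that $M$ is the filtered colimit of the objects $\prod_af_a^{-1}\cdot A/(u-a)$, over all families of nonzero polynomials $f_a\in k[v]$. Each of these objects is isomorphic to $h_P$ with $P=\bigoplus_a(A/(u-a))^\vee$. The same holds for $N$, with nonzero polynomials $g_b\in k[u]$. Hence $M\otimes N$ is a filtered colimit of copies of $\prod_{a,b}A/(u-a,v-b)$. At the stage $(f_a),(g_b)$, the element $1\otimes1$ has coordinates $f_a(b)g_b(a)$.

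These coordinates cannot all vanish. Choose a countably infinite subset $C\subset k$, and then $b\in k$ that is not a root of any $f_a$ with $a\in C$. Some $a\in C$ is not a root of $g_b$.
\end{proof}

\section{The main theorem: arbitrary dimension}\label{s4}

We now allow $X$ to have infinite dimension. Both the resolution and descent come down to the convergence of a tower, and we begin by computing the two towers.

\subsection{Two towers}
Let $X=\Spec A$. By \eqref{adams}, the fiber of $M\to\Tot_{n-1}\cA^\bullet(M)$ is the ultrasolid sheaf $F\mapsto M(I^nF)$. For $M=\cO_X$ we denote this fiber by $\cI_n$, so that $\cI_n(F)=I^nF$ for $F\in\cP(A)$. The fiber of $M\to\Tot_{n-1}(M\otimes\cA^\bullet)$ is $M\otimes\cI_n$.

\begin{lemma}\label{towers}
For $P,F\in\cP(A)$ there is an isomorphism of towers $(h_P\otimes\cI_n)(F)\simeq I^n\uHom(P,F)$.
\end{lemma}

\begin{proof}
Put $N=\uHom(P,F)\in\Mod_A$. By \eqref{formulas} the left side is $\cI_n(N)$. The universal property of the Kan extension gives a map of towers $\cI_n(N')\to I^nN'$, natural in $N'\in\Mod_A$. It is an isomorphism for $N'\in\cP(A)$.

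The complex $N$ is small and bounded above. Represent it by a bounded above complex of small free modules, with brutal truncations $N^{\ge-m}\in\cP(A)$. It suffices to check that both functors preserve the colimit $N=\colim_mN^{\ge-m}$. The cofiber of $N^{\ge-m}\to N$ lies in degrees less than $-m$. So every functor that is right t-exact up to a shift preserves this colimit. This applies to $I^n$ and to each $h_Q$ with $Q\in\cP(A)$. The Kan extension of $\cI_n$ is a colimit of functors $h_Q$, so it preserves this colimit too.
\end{proof}

The following statement provides the obstruction to convergence. It is proved in Appendix \ref{app}.

\begin{proposition}\label{classes}
Let $d\ge1$, and suppose that $A$ has a prime $\p$ of height $d+1$ with $|k(\p)|\ge\aleph_d$. Then there exist $t\in A$ and $P\in\cP(A)$ such that, for $N=\uHom(P,A[1/t])\in\Mod_A$, the map $H^d(I^dN)\to H^d(N)$ is nonzero.
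\end{proposition}

\subsection{Statement and proof}

\begin{theorem}\label{main}
For a Noetherian scheme $X$ the following are equivalent.
\begin{enumerate}
\item The map $M\to\Tot\cA^\bullet(M)$ is an isomorphism for every $M\in\QCoh(X_\bullet)$.
\item The functor $\QCoh(X_\bullet)\to\Tot\Mod_{\cA^\bullet}(\QCoh(X_\bullet))$ is an equivalence.
\item We have $s(A)<\infty$ for every affine open $\Spec A\subseteq X$.
\item There is an integer $n\ge0$ such that $|k(x)|\le\aleph_n$ whenever $\dim\cO_{X,x}\ge n$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{criterion}, condition (2) is equivalent to
\begin{itemize}
\item[(2$'$)] the map $M\to\Tot(M\otimes\cA^\bullet)$ is an isomorphism for every $M$.
\end{itemize}
Restriction to an open subscheme is symmetric monoidal, preserves limits, is essentially surjective, and commutes with adelic complexes. By Proposition \ref{zariski}, each of (1) and (2$'$) therefore holds for $X$ if and only if it holds for all affine opens. The same is true of (4), since $X$ has a finite affine cover. So it suffices to show, for $X=\Spec A$, that (1), (2$'$), (4) and the finiteness of $s(A)$ are equivalent. In this case (1) and (2$'$) say respectively that
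\begin{equation}\label{limits}
\lim_nM(I^nF)=0,\qquad\lim_n\,(M\otimes\cI_n)(F)=0
\end{equation}
for all $M$ and all $F\in\cP(A)$. It is enough to know these for free $F$.

By Proposition \ref{splf}, condition (4) implies that $s(A)$ is finite.

Suppose that $s=s(A)$ is finite, and let $F$ be free. By Lemma \ref{flat}, the map $I^{s+1}F\to F$ is an element of $\Ext^{s+1}_A(Q,F)$ with $Q$ flat. It is therefore zero. By \eqref{adams}, all the maps $I^{n+s+1}F\to I^nF$ are zero, which proves (1).

Keep the same $F$, let $P\in\cP(A)$, and put $N=\uHom(P,F)$. By Lemma \ref{monad}(3), the map $I^{s+1}N\to N$ is zero. Hence so are all the maps $I^{n+s+1}N\to I^nN$. By Lemma \ref{towers}, the map
\[
(M\otimes\cI_{n+s+1})(F)\to(M\otimes\cI_n)(F)
\]
is zero on homotopy groups when $M=h_P$. This property passes to filtered colimits, so it holds for every $M$. This proves (2$'$).

Finally, suppose that (4) fails. We show that both (1) and (2$'$) fail. For each $d\ge1$ there is a prime $\q$ of height at least $d+1$ with $|A/\q|\ge\aleph_d$. It contains a prime $\p$ of height exactly $d+1$, and $|A/\p|\ge|A/\q|$. Let $t_d$ and $P_d$ be given by Proposition \ref{classes}. Shift $P_d$ so that the nonzero map occurs on $H^0$. Put
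\[
F=\bigoplus_{d\ge1}A[1/t_d]\in\cP(A),\qquad M=\bigoplus_{d\ge1}h_{P_d}.
\]
Applying $H^0$ to either tower in \eqref{limits} gives a tower of the form $\bigl(\bigoplus_dG_{d,n}\bigr)_n$, where
\[
G_{d,n}=H^0\,\uHom(P_d,I^nF)\qquad\text{or}\qquad G_{d,n}=H^0\,I^n\uHom(P_d,F).
\]
Write $\rho$ for the transition maps. In both cases there are elements $c_d\in G_{d,d}$ with $\rho^dc_d\ne0$. In the second case this is Proposition \ref{classes}, since $A[1/t_d]$ is a summand of $F$. The first case follows from the second by Lemma \ref{monad}(3).

We finish with a familiar argument about direct sums of towers (compare \cite{Emm}). Assume that the corresponding limit in \eqref{limits} vanishes. By the Milnor sequence, both $\lim$ and $\lim^1$ vanish on $\bigl(\bigoplus_dG_{d,n}\bigr)_n$. Put $c_0=0$. Since $\lim^1=0$, there are elements $b_n=(b_{d,n})_d\in\bigoplus_dG_{d,n}$ with
\[
b_n-\rho b_{n+1}=c_n\qquad(n\ge0).
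\]
For fixed $d$ the sequence $(b_{d,n})_{n>d}$ is compatible, so it is zero because $\lim=0$. Thus $b_{d,d}=c_d$, and $b_{d,0}=\rho^dc_d\ne0$ for every $d$. This is impossible, since $b_0$ has only finitely many nonzero components.
\end{proof}

\begin{example}
Nagata's ring over a field $k$ is a Noetherian localization of $k[x_1,x_2,\dots]$ of infinite dimension \cite[Appendix, Example 1]{Nag}. Its residue fields contain $k$ and have cardinality at most $\max(|k|,\aleph_0)$. So the conditions of Theorem \ref{main} hold for it if and only if $|k|<\aleph_\omega$. For $k=\mathbb C$ they are equivalent to $2^{\aleph_0}<\aleph_\omega$, which is independent of ZFC.
\end{example}

\appendix
\section{Extension classes of high adelic filtration}\label{app}

Here we prove Proposition \ref{classes}.

\subsection{Two standard facts}
The first is a polarized partition lemma.

\begin{lemma}\label{box}
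Let $|\Omega|\ge\aleph_d$ and let $\nu\colon\Omega^d\to\mathbb N$ be any function. Then there are $n\in\mathbb N$ and subsets $T_1,\dots,T_d\subseteq\Omega$, each with $n+2$ elements, such that $\nu=n$ on $T_1\times\dots\times T_d$.
\end{lemma}

\begin{proof}
For $d=1$, some fiber of $\nu$ is infinite. For $d>1$ fix $\Omega'\subseteq\Omega$ of cardinality $\aleph_{d-1}$. For each $a\in\Omega$, the inductive hypothesis for $\nu(-,a)$ on $(\Omega')^{d-1}$ gives a tuple $(n,T_1,\dots,T_{d-1})$. There are only $\aleph_{d-1}$ possible tuples, so one of them occurs for infinitely many $a$. Choose $T_d$ among these $a$.
\end{proof}

The second concerns a Noetherian local ring $(R,\m)$ of dimension $e$. For a system of parameters $f=(f_1,\dots,f_e)$, let $K^\bullet(f)$ be the cohomological Koszul complex. Its map to $R$ lifts uniquely to $\Gamma_{\{\m\}}$. In top degree this gives a map
\[
R/(f)\to H^e_\m(R),\qquad w\mapsto[w;f].
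\]
The classes $[1;f_1^i,\dots,f_e^i]$ generate $H^e_\m(R)$, and this module is nonzero by Grothendieck's nonvanishing theorem. Suppose that $g=Cf$ is another system of parameters, where $C$ is a matrix over $R$. Then $C$ induces a map $K^\bullet(f)\to K^\bullet(g)$ over $R$ that is $\det C$ in top degree. Uniqueness of the lifts gives the transformation law
\begin{equation}\label{transformation}
[1;f]=[\det C;g].
\end{equation}

\subsection{Construction of the class}
Put $R=A_\p$. Choose $t,x_1,\dots,x_d\in A$ that form a system of parameters of $R$. After replacing them by their $i$-th powers for a suitable $i$, we may assume that
\begin{equation}\label{nonzero}
[1;t,x_1,\dots,x_d]\ne0\quad\text{in }H^{d+1}_{\p R}(R).
\end{equation}
Put $B=A[1/t]$. Choose a subset $\Omega\subseteq A\setminus\p$ of cardinality $\aleph_d$ that maps injectively to $A/\p$. The elements of $\Omega$ and their pairwise differences are units in $R$.

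Write $K(f)=\cof(f\colon A\to A)$. Dualizing $A\to K(f)$ gives a map $K(f)^\vee\to A$. Define
\[
P=\bigotimes_{i=1}^d\cof\Bigl(\bigoplus_{a\in\Omega}K(t-ax_i)^\vee\to A\Bigr)\in\cP(A).
\]
Then $N=\uHom(P,B)$ is the total fiber of the cube
\[
D_S=\prod_{a\in\Omega^S}\Bigl(B\otimes\bigotimes_{i\in S}K(t-a_ix_i)\Bigr),\qquad S\subseteq\{1,\dots,d\}.
\]
For $a\in\Omega^d$ let $J_a$ be the ideal $(t-a_1x_1,\dots,t-a_dx_d)$. All the $D_S$ are connective. So $H^d(N)$ is the cokernel of
\begin{equation}\label{cokernel}
\bigoplus_{|S|=d-1}H^0(D_S)\to\prod_{a\in\Omega^d}B/J_a .
\end{equation}
Let $c\in H^d(N)$ be the class of the family $(a_1\cdots a_d)_a$. Proposition \ref{classes} follows from the next two lemmas.

\begin{lemma}
The class $c$ lies in the image of $H^d(I^dN)$.
\end{lemma}

\begin{proof}
For $i\in S$, the element $x_i$ acts invertibly on $D_S$, because it is a unit in each ring $B/(t-a_ix_i)$. So there is a map of cubes $B[x_i^{-1}:i\in S]\to D_S$. On total fibers it gives a map $G\to N$, where $G=\Gamma_{V(x_1,\dots,x_d)}\otimes B$. Since $t/x_i\equiv a_i$ modulo $J_a$, this map sends the \v Cech class of $t^d/(x_1\cdots x_d)$ to $c$. It now suffices to show that $H^d(I^dG)\to H^d(G)$ is surjective.

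If a prime $\q$ contains all the $x_i$ and does not contain $t$, then $G\to B\leftarrow A$ are $\{\q\}$-equivalences, and $\lambda_\q G\simeq\lambda_\q A$. For all other primes $\lambda_\q G=0$. By Lemma \ref{flat}, every $\lambda^jG$ with $j\ge1$ is therefore a flat module in degree $0$. So $H^d(\Tot_{d-1}\lambda^{\bullet+1}G)=0$, and surjectivity follows from \eqref{adams}.
\end{proof}

\begin{lemma}
The class $c$ is nonzero.
\end{lemma}

\begin{proof}
Suppose that $c=0$. By \eqref{cokernel} there are functions $b_i\colon\Omega^d\to B$, with $b_i$ independent of the $i$-th coordinate, such that
\begin{equation}\label{coboundary}
a_1\cdots a_d\equiv b_1(a)+\dots+b_d(a)\pmod{J_a}\qquad\text{for all }a\in\Omega^d.
\end{equation}
Choose $\nu(a)\in\mathbb N$ such that every $b_i(a)$ lies in $t^{-\nu(a)}A\subseteq B$. Lemma \ref{box} gives $n$ and a box $T=T_1\times\dots\times T_d$, with sides of size $r=n+2$, on which $\nu=n$.

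We interpolate \eqref{coboundary} over this box, working in $R[1/t]$. Define $h_i,u_i\in R$ by expanding the product
\[
h_i=\prod_{a\in T_i}(t-ax_i)=t^r-u_ix_i .
\]
The factors of $h_i$ are pairwise comaximal in $R[1/t]$. Hence
\begin{equation}\label{crt}
R[1/t]/(h_1,\dots,h_d)\simeq\prod_{a\in T}R[1/t]/J_a .
\end{equation}
In the factor indexed by $a$ we have $u_i/t^{r-1}=t/x_i=a_i$. For $a\in T_j$ put
\[
\ell_{j,a}=\prod_{a'\in T_j\setminus\{a\}}\frac{t-a'x_j}{t\,(1-a'/a)}\ \in\ t^{-(r-1)}R .
\]
This element is $1$ modulo $t-ax_j$, and $0$ modulo $t-a'x_j$ for the other $a'\in T_j$. Since $b_i$ does not depend on $a_i$, we can form
\[
\beta_i=\sum_{(a_j)\in\prod_{j\ne i}T_j}b_i(a)\prod_{j\ne i}\ell_{j,a_j}\ \in\ t^{-n-(d-1)(r-1)}R .
\]
Its image in the factor of \eqref{crt} indexed by $a$ is $b_i(a)$. So \eqref{coboundary} gives
\[
t^{-d(r-1)}u_1\cdots u_d\equiv\beta_1+\dots+\beta_d\pmod{(h_1,\dots,h_d)R[1/t]} .
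\]
Multiply by $t^{d(r-1)}$. Since $r-1-n=1$, the right side becomes the image of an element of $tR$. Clearing denominators, we find $m\ge0$ such that
\begin{equation}\label{membership}
t^mu_1\cdots u_d\in(t^{m+1},h_1,\dots,h_d)R .
\end{equation}

Modulo $t$, each $h_i$ is a unit times $x_i^r$. So $(t^{m+1},h_1,\dots,h_d)$ is a system of parameters of $R$. It is obtained from $(t,x_1,\dots,x_d)$ by a triangular matrix with determinant $(-1)^dt^mu_1\cdots u_d$. By \eqref{transformation} and \eqref{membership},
\[
[1;t,x_1,\dots,x_d]=(-1)^d\,[t^mu_1\cdots u_d;\,t^{m+1},h_1,\dots,h_d]=0 .
\]
This contradicts \eqref{nonzero}.
\end{proof}

\end{document}
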